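\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\CP}{\mathrm{CP}_\varphi}
\newcommand{\id}{\mathrm{id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\wot}{\overline{\otimes}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Relative property (T) and the Haagerup property]{Relative property (T) as the obstruction to the Haagerup property for arbitrary von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

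\begin{document}

\begin{abstract}
Let $\cM$ be a von Neumann algebra of any type with separable predual, and fix a II$_1$ factor $\cP$ with property (T). We prove that $\cM$ fails the Haagerup property if and only if $\cM \wot \cP$ contains a sequence with relative property (T) which tends to zero weakly over $\cP$ but not strongly. If $\cM$ is a II$_1$ factor, the sequence can be chosen to consist of unitaries.

It follows that the Haagerup property coincides with the compact approximation property in all types, that compactness can be replaced in its definition by a uniform bound smaller than one on the essential norms, and that the algebras with the Haagerup property form a Borel set.
\end{abstract}

\maketitle

\section{Introduction}

The Haagerup property of a group originates in \cite{HaaFree} and is usually viewed as a strong negation of Kazhdan's property (T). Suppose that a discrete group has an infinite subset with \emph{relative property (T)}, meaning that positive definite functions which tend to $1$ pointwise do so uniformly on that subset. Then such functions cannot all vanish at infinity. A basic question of the theory, see \cite{book}, is whether relative property (T) is the only obstruction. For subgroups the answer is negative, as was shown by Cornulier \cite{Cor}. Tessera \cite{Tes} obtained a converse in which the subset is replaced by a sequence of probability measures.

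\vspace{0.3cm}

The same opposition is central to the study of finite von Neumann algebras. Connes and Jones \cite{CoJ} used it to show that a property (T) factor does not embed in a free group factor, and it is the starting point of Popa's deformation/rigidity theory \cite{Pop}. Popa asked whether a II$_1$ factor without the Haagerup property must have a diffuse subalgebra with relative property (T). Chifan and Ioana \cite{ChiIoa} showed that it need not.

\vspace{0.3cm}

Caspers and Skalski \cite{CasSka}, and independently Okayasu and Tomatsu \cite{OkaTom}, extended the Haagerup property to arbitrary von Neumann algebras. By \cite[Theorem 1.3]{CasSka} the following definition does not depend on the state, which could also be replaced by a weight.

\begin{dfn}\label{Dfn=HP}
Let $\varphi$ be a faithful normal state on $\cM$ with GNS-vector $\Omega$. Then $\cM$ has the Haagerup property if there are normal, completely positive maps $\Phi_k : \cM \to \cM$, $k \in \mathbb{N}$, with $\varphi \circ \Phi_k \leq \varphi$, whose GNS-implementations $x\Omega \mapsto \Phi_k(x)\Omega$ are compact and tend to $1$ strongly.
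\end{dfn}

Several equivalent conditions are known, see \cite{CasSkaII}, \cite{OOT}. Each of them asks for the existence of compact or mixing objects. The aim of this article is to describe what happens when the property fails. We use the following form of relative property (T), which makes sense in every type. For a normal state $\varphi$ we write $\Vert x \Vert_\varphi = \varphi(x^*x)^{1/2}$.

\begin{dfn}\label{Dfn=Rigid}
A \emph{deformation} of a von Neumann algebra $\cN$ is a sequence of normal, completely positive contractions $\Psi_k : \cN \to \cN$ such that $\Vert \omega \circ \Psi_k - \omega \Vert \to 0$ for all $\omega \in \cN_*$. A bounded set $Y \subseteq \cN$ has \emph{relative property (T)}, or is \emph{rigid}, if every deformation satisfies
\[
\lim_{k \to \infty} \ \sup_{y \in Y} \Vert \Psi_k(y) - y \Vert_\psi = 0
\]
for one, equivalently every, faithful normal state $\psi$ on $\cN$.
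\end{dfn}

If $\cN$ is finite and $Y$ is the unit ball of a subalgebra, this is Popa's notion of a rigid inclusion \cite{Pop} (use Lemma \ref{Lem=Truncation}). Our main result is the following.

\begin{thm}\label{Thm=Main}
Let $\cM$ be a von Neumann algebra with separable predual and let $\cP$ be any {\rm II}$_1$ factor with property (T). The following are equivalent.
\begin{enumerate}
\item $\cM$ does not have the Haagerup property.
\item There is a rigid sequence $(X_n)$ in $\cM \wot \cP$ which does not tend to $0$ strongly, although $(\omega \otimes \id)(X_n) \to 0$ strongly for every $\omega \in \cM_*$.
\end{enumerate}
\end{thm}

The unit ball of $\cP$ is always rigid in $\cM \wot \cP$. The theorem says that $\cM$ has the Haagerup property exactly when there is no rigid sequence escaping from $\cP$. For II$_1$ factors the escape can be expressed in the form familiar from Popa's intertwining theory.

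\begin{thm}\label{Thm=Unitaries}
Let $\cM$ and $\cP$ be as above and assume that $\cM$ is a {\rm II}$_1$ factor. Then $\cM$ fails the Haagerup property if and only if there is a rigid sequence of unitaries $u_n \in \cM \wot \cP$ such that $\Vert E_{\cP}(a u_n b) \Vert_2 \to 0$ for all $a, b \in \cM \wot \cP$.
\end{thm}

Since failure of the Haagerup property always has such a witness, conditions that look much weaker than Definition \ref{Dfn=HP} turn out to be equivalent to it. Following Anantharaman-Delaroche \cite{A-D}, $\cM$ has the \emph{compact approximation property} if the identity is a pointwise $\sigma$-weak limit of normal, completely positive maps $\Phi$ such that $\cM \ni x \mapsto \Phi(x)\xi$ is compact for every vector $\xi$ in the standard form. In \cite[Section 3]{CasSka} this is discussed as a second candidate for the definition of the Haagerup property.

\begin{thm}\label{Thm=Criteria}
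Let $\cM$ have a separable predual and let $\varphi$ be a faithful normal state on it. The following are equivalent.
\begin{enumerate}
\item\label{Item=HP} $\cM$ has the Haagerup property.
\item\label{Item=CAP} $\cM$ has the compact approximation property.
\item\label{Item=Gap} There are a deformation $(\Phi_k)$, a constant $\theta \in [0,1)$ and numbers $\epsilon_k \to 0$ such that for every $k$ and every $\sigma$-weakly null sequence of contractions $x_n \in \cM$,
\[
\limsup_{n \to \infty} \left( \Vert \Phi_k(x_n) \Vert_\varphi - \theta \Vert x_n \Vert_\varphi \right) \leq \epsilon_k .
\]
\end{enumerate}
\end{thm}

In particular, if the maps in Definition \ref{Dfn=HP} are contractive, it is enough that their implementations have essential norm at most $\theta$ for a fixed $\theta < 1$. Another consequence is the next theorem.

\begin{thm}\label{Thm=Borel}
The von Neumann algebras on $\ell^2$ with the Haagerup property form a Borel set for the Effros Borel structure.
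\end{thm}

The proof of Theorem \ref{Thm=Main} has three parts. We first prove a dichotomy for convex semigroups of Hilbert space contractions: either some elements close to $1$ are compact on a given invariant set, or the whole semigroup satisfies a sequence of Poincar\'e inequalities on that set. To obtain bounded rigid elements we must take this set inside the unit ball of $\cM$, and then the first alternative is weaker than $L^2$-compactness. In the second part we close this gap, using the noncommutative Grothendieck inequality and the modular group. Finally, property (T) of $\cP$ turns the averaged inequalities into uniform ones.

\vspace{0.3cm}

The closest earlier work is \cite{Tes}, and the idea of obtaining Poincar\'e inequalities by convex duality comes from there. As our maps do not commute and have no common eigenbasis, we combine it with a variational argument in the spirit of Ekeland's principle. For II$_1$ factors the equivalence of \eqref{Item=HP} and \eqref{Item=CAP} in Theorem \ref{Thm=Criteria} is due to Ding, Kunnawalkam Elayavalli and Peterson \cite{DKEP}. Section \ref{Sect=Compact} adapts to states their idea of gaining $L^2$-compactness by compressing with an element close to $1$.

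We do not claim that our rigid sequences generate rigid subalgebras, nor that $\cP$ can be omitted. Inside $\cM$ itself we obtain only the averaged statement of Proposition \ref{Prop=Measures}. We were also unable to decide whether the Haagerup property implies Connes embeddability.

\vspace{0.3cm}

\noindent {\bf Contents.} Section \ref{Sect=Prelim} collects notation and the quoted results. Section \ref{Sect=Dichotomy} contains the dichotomy for semigroups and Section \ref{Sect=Compact} the passage to $L^2$-compactness. Theorems \ref{Thm=Main} and \ref{Thm=Criteria} are proved in Section \ref{Sect=Main}, and Theorem \ref{Thm=Unitaries} in Section \ref{Sect=Finite}. In Section \ref{Sect=Further} we prove Theorem \ref{Thm=Borel} and treat discrete quantum groups.

\section{Preliminaries}\label{Sect=Prelim}

\noindent {\bf Convention:} Preduals are separable throughout, and `cp' stands for completely positive.

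\vspace{0.3cm}

We fix a faithful normal state $\varphi$ on $\cM$, with GNS-space $\cH$, cyclic vector $\Omega$ and modular objects $\Delta$, $J$, $\sigma_t$. The unit ball of $\cM$ is $(\cM)_1$. We put $\iota(x) = \Delta^{1/4} x \Omega$ and $\Vert x \Vert_2 = \Vert \iota(x) \Vert$. Since $\Vert x \Vert_2^2 = \la J x^* \Omega, x \Omega \ra$, we have
\begin{equation}\label{Eqn=Mean}
\Vert x \Vert_2^2 \leq \Vert x \Vert_\varphi \Vert x^* \Vert_\varphi .
\end{equation}
The map $\iota$ is injective and $\sigma$-weak/weak continuous. By compactness it is a homeomorphism of $(\cM)_1$ onto its image for these topologies.

Let $\CP$ be the set of cp contractions $\Phi : \cM \to \cM$ with $\varphi \circ \Phi \leq \varphi$. Such maps are normal, because $\varphi$ is normal and faithful. The set $\CP$ is convex, closed under composition and compact in the pointwise $\sigma$-weak topology.

\begin{lem}\label{Lem=Implementation}
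For $\Phi \in \CP$ the formula $T_\Phi \iota(x) = \iota(\Phi(x))$ defines a contraction on $\cH$. The map $\Phi \mapsto T_\Phi$ is affine, multiplicative and continuous into the weak operator topology.
\end{lem}
\begin{proof}
By the Kadison--Schwarz inequality the GNS-implementation $S$ of $\Phi$ is a contraction. As $\Phi$ preserves adjoints, also $\Vert \Delta^{1/2} S \xi \Vert \leq \Vert \Delta^{1/2} \xi \Vert$ on the core $\cM\Omega$. The Heinz interpolation inequality gives $\Vert \Delta^{1/4} S \xi \Vert \leq \Vert \Delta^{1/4} \xi \Vert$. The other claims are immediate.
\end{proof}

Contractions tending weakly to $1$ tend to $1$ strongly. So for a sequence in $\CP$, pointwise convergence to the identity means the same for the $\sigma$-weak topology, for $\Vert \cdot \Vert_2$ and for $\Vert \cdot \Vert_\varphi$.

For $r > 0$ put $g_r(t) = \sqrt{r/\pi}\, e^{-rt^2}$ and $\sigma^{(r)} = \int_{\mathbb{R}} g_r(t) \sigma_t \, dt \in \CP$. Then $\sigma^{(r)} \to \id$ pointwise as $r \to \infty$, and
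\begin{equation}\label{Eqn=Smoothing}
\sigma^{(r)}(x) \Omega = G_r x \Omega, \qquad G_r = \exp\left( -(\log \Delta)^2/4r \right).
\end{equation}
Note that $\Delta^s G_r$ is bounded for every $s \in \mathbb{R}$.

Let $\Phi$ be a normal cp contraction on $\cM$, with minimal Stinespring dilation $\Phi = V^* \pi(\cdot) V$. Recall that there is a normal representation $\rho$ of $\cM'$ which commutes with $\pi$ and satisfies $\rho(y')V = Vy'$. We set $d_\Phi(y) = \Vert \pi(y) V \Omega - V y \Omega \Vert$ for $y \in \cM$, so that
\begin{equation}\label{Eqn=Defect}
d_\Phi(y)^2 = \varphi(\Phi(y^*y)) + \varphi(y^* \Phi(1) y) - 2 \operatorname{Re} \la \Phi(y)\Omega, y \Omega \ra .
\end{equation}

\begin{lem}\label{Lem=Deformation}
A sequence $(\Phi_k)$ of normal cp contractions is a deformation if and only if $\Phi_k \to \id$ pointwise $\sigma$-weakly and $\Vert \varphi \circ \Phi_k - \varphi \Vert \to 0$. For maps in $\CP$ the second condition follows from the first.
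\end{lem}
\begin{proof}
Necessity is clear. Conversely, $d_{\Phi_k}(y) \to 0$ for each $y$ by \eqref{Eqn=Defect}, and
\[
\vert \varphi(y^* \Phi_k(x) y) - \varphi(\Phi_k(y^* x y)) \vert \leq 2 \Vert x \Vert \Vert y \Vert d_{\Phi_k}(y).
\]
Hence $\Vert \omega \circ \Phi_k - \omega \Vert \to 0$ for $\omega = \varphi(y^* \cdot y)$, and these functionals span a dense subspace of $\cM_*$. Finally, $\Vert \varphi - \varphi \circ \Phi \Vert = 1 - \varphi(\Phi(1))$ for $\Phi \in \CP$.
\end{proof}

The next two lemmas allow us to move between general deformations and $\CP$, and between the two norms.

\begin{lem}\label{Lem=Truncation}
Let $\omega \in \cM_*^+$ and let $\Phi$ be a cp contraction with $\varphi \circ \Phi \leq \varphi + \omega$. There is $a \in \cM$ with $0 \leq a \leq 1$ such that $\omega(a \cdot a) \leq \varphi$, $\Phi(a \cdot a) \in \CP$ and
\[
\Vert \Phi(axa) - \Phi(x) \Vert_2 \leq 2 \Vert \omega \Vert^{1/4}, \qquad x \in (\cM)_1 .
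\]
\end{lem}
\begin{proof}
Sakai's Radon--Nikodym theorem \cite[Theorem 1.24.3]{Sak} gives $0 \leq a \leq 1$ with $\varphi = (\varphi + \omega)(a \cdot a)$. This implies the first two claims. Moreover,
\[
(\varphi + \omega)((1-a)^2) \leq (\varphi + \omega)(1 - a^2) = \Vert \omega \Vert .
\]
By the Kadison--Schwarz inequality, $\Vert \Phi(z(1-a)) \Vert_\varphi^2 \leq \Vert \omega \Vert$ for all $z \in (\cM)_1$. Now write $x - axa = x(1-a) + (a x^* (1-a))^*$ and apply \eqref{Eqn=Mean} to the image of each term.
\end{proof}

\begin{lem}\label{Lem=TwoNorms}
If $\Phi$ is a cp contraction, $x \in (\cM)_1$ and $\Vert \Delta^{-1/4} x \Omega \Vert \leq C$, then
\[
\Vert \Phi(x) - x \Vert_\varphi^2 \leq \Vert \varphi \circ \Phi - \varphi \Vert + 2C \Vert \Phi(x) - x \Vert_2 .
\]
\end{lem}
\begin{proof}
The left hand side equals $\Vert \Phi(x) \Vert_\varphi^2 - \Vert x \Vert_\varphi^2 + 2 \operatorname{Re} \la \iota(x - \Phi(x)), \Delta^{-1/4} x \Omega \ra$, and $\Vert \Phi(x) \Vert_\varphi^2 \leq \varphi(\Phi(x^*x))$.
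\end{proof}

Finally we state three known results.

\vspace{0.2cm}

\noindent {\bf Minimax theorem} \cite{Fan}. Let $A$ be a compact convex set, let $B$ be a convex set, and let $h : A \times B \to \mathbb{R}$ be concave and upper semicontinuous in the first variable and convex in the second. Then $\max_A \inf_B h = \inf_B \max_A h$.

\vspace{0.2cm}

\noindent {\bf Grothendieck inequality} \cite{HaaGro}. If $R : \cM \to \cH$ is linear and $\sigma$-weak/weak continuous, there is $\omega \in \cM_*^+$ with $\Vert \omega \Vert \leq 2 \Vert R \Vert^2$ and $\Vert Rx \Vert^2 \leq \omega(x^*x + xx^*)$ for all $x$. This is the inequality for separately normal bilinear forms, applied to $(x,y) \mapsto \la Rx, R(y^*) \ra$.

\vspace{0.2cm}

\noindent {\bf Property (T)} \cite[Proposition 1]{CoJ}. Let $\cP$ be a II$_1$ factor with property (T) and let $(\xi_k)$ be a bounded sequence of vectors in $\cP$-bimodules with $\Vert y \xi_k - \xi_k y \Vert \to 0$ for all $y \in \cP$. Then the distance from $\xi_k$ to the space of central vectors tends to $0$.

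\section{A dichotomy for convex semigroups of contractions}\label{Sect=Dichotomy}

In this section $\cH$ is any separable Hilbert space, and $(Q_n)$ is a sequence of finite rank projections increasing to $1$. Let $\cS \subseteq \cB(\cH)$ be a convex set of contractions which contains $1$, is closed under products and is compact in the weak operator topology. Let $\cK$ be a non-empty weakly compact convex subset of the unit ball of $\cH$, with $\cK = -\cK$ and $T\cK \subseteq \cK$ for all $T \in \cS$. Fix a finite set $F \subseteq \cH$ and put
\[
c(T) = \sum_{\eta \in F} \Vert T \eta - \eta \Vert, \qquad T \in \cS .
\]
The function $c$ is convex and lower semicontinuous, and $c(ST) \leq c(S) + c(T)$.

\begin{thm}\label{Thm=Dichotomy}
One of the following holds.
\begin{enumerate}
\item[(a)] For every $\delta > 0$ there is $T \in \cS$ such that $c(T) \leq \delta$ and $T\cK$ is norm compact.
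\item[(b)] There are $\alpha, K > 0$ and finitely supported probability measures $\mu_n$ on $\cK$ such that $\Vert \xi \Vert \geq \alpha$ and $\Vert Q_n \xi \Vert \leq 1/n$ for all $\xi \in \supp \mu_n$, and
\[
\int \Vert T \xi - \xi \Vert^2 \, d\mu_n(\xi) \leq K c(T) + \frac{1}{n}, \qquad T \in \cS, \ n \geq 1.
\]
\end{enumerate}
\end{thm}
\begin{proof}
For a finitely supported probability measure $\nu$ on $\cK$ put $\omega_\nu = \int \la \,\cdot\, \xi, \xi \ra \, d\nu(\xi)$. Let $\cE \subseteq \cB(\cH)^*$ consist of those weak$^*$ limits of functionals $\omega_\nu$ which vanish on the compact operators. This is a weak$^*$ compact convex set of positive functionals of norm at most $1$. It contains $0$, and it is invariant under $m \mapsto m(S^* \cdot S)$ for $S \in \cS$. Define
\[
\chi(T) = \max_{m \in \cE} m(T^*T), \qquad \cS_\delta = \{ T \in \cS \mid c(T) \leq \delta \}.
\]

\noindent {\bf Step 1: If $\inf_{\cS_\delta} \chi = 0$ for all $\delta > 0$, then (a) holds.} We first observe that if $\chi(T) < s^2$ with $s > 0$, then $T\cK$ is covered by finitely many balls of radius $2s$. Otherwise there is a weakly convergent sequence $(\xi_j)$ in $\cK$ with $\Vert T\xi_i - T\xi_j \Vert \geq 2s$ for $i \neq j$. The vectors $(\xi_{j+1} - \xi_j)/2$ lie in $\cK$ and tend weakly to $0$. Any cluster point $m$ of their vector functionals lies in $\cE$ and has $m(T^*T) \geq s^2$, a contradiction.

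Given $\delta$, choose $T_j \in \cS$ with $c(T_j) \leq 2^{-j} \delta$ and $\chi(T_j) < j^{-2}$, for $j \geq 1$. Let $R_j \in \cS$ be the weak limit of $T_j T_{j+1} \cdots T_n$ as $n \to \infty$ along a fixed free ultrafilter. Then $c(R_1) \leq \delta$ and $R_1 = T_1 \cdots T_j R_{j+1}$. Thus $R_1 \cK \subseteq T_1 \cdots T_{j-1}(T_j \cK)$ is covered by finitely many balls of radius $2/j$, for every $j$. Being closed, $R_1\cK$ is compact.

\vspace{0.3cm}

From now on we assume that there are $\delta, \beta > 0$ with $\chi \geq \beta$ on $\cS_\delta$, and we prove (b).

\vspace{0.3cm}

\noindent {\bf Step 2: A Poincar\'e inequality at infinity.} The function $m(T^*T)$ is affine and continuous in $m$ and convex in $T$. By the minimax theorem there is a single $m \in \cE$ with $m(T^*T) \geq \beta$ for all $T \in \cS_\delta$. Put $L = 2/\delta$ and
\[
f(T) = m(T^*T) + L c(T), \qquad T \in \cS .
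\]
Choose $S_k \in \cS$ with $f(S_k) \leq \inf f + 1/k$. Since $f(1) \leq 1$, we have $Lc(S_k) \leq 2$, that is $S_k \in \cS_\delta$. Hence $m_k = m(S_k^* \cdot S_k) \in \cE$ satisfies $m_k(1) \geq \beta$. For $T \in \cS$ the inequality $f(TS_k) \geq f(S_k) - 1/k$ and the subadditivity of $c$ give
\[
m_k(1 - T^*T) \leq L c(T) + \frac{1}{k} .
\]
A cluster point $m_0 \in \cE$ of $(m_k)$ therefore has $m_0(1) \geq \beta$ and $m_0(1 - T^*T) \leq Lc(T)$ for all $T \in \cS$. Apply this to $1 - t(1-T) \in \cS$, divide by $t$ and let $t \searrow 0$. We find
\begin{equation}\label{Eqn=AtInfinity}
m_0(2 - T - T^*) \leq L c(T), \qquad T \in \cS .
\end{equation}

\noindent {\bf Step 3: Return to finitely supported measures.} Fix $n$ and put $\epsilon = \beta/(8n^2)$. Let $B$ be the convex set of finitely supported probability measures $\nu$ on $\cK$ with $\omega_\nu(1) > \beta/2$ and $\omega_\nu(Q_n) < \epsilon$. These conditions are weak$^*$ open and hold for $m_0$, so $m_0$ lies in the closure of $\{ \omega_\nu \mid \nu \in B \}$. The function
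\[
h(T, \nu) = \omega_\nu(2 - T - T^*) - L c(T)
\]
is concave and upper semicontinuous on the compact set $\cS$, and affine in $\nu$. By \eqref{Eqn=AtInfinity}, $\inf_{\nu \in B} h(T,\nu) \leq 0$ for each $T$. The minimax theorem yields one $\nu \in B$ with $h(T,\nu) \leq \epsilon$ for all $T$. As $(1-T)^*(1-T) \leq 2 - T - T^*$ for a contraction,
\[
\int \Vert T\xi - \xi \Vert^2 \, d\nu(\xi) \leq L c(T) + \epsilon, \qquad T \in \cS .
\]
The set where $\Vert \xi \Vert^2 \geq \beta/4$ has $\nu$-measure at least $\beta/4$. The set where $\Vert Q_n \xi \Vert > 1/n$ has measure at most $n^2 \epsilon = \beta/8$. Let $\mu_n$ be $\nu$ conditioned on the first set minus the second. Then (b) holds with $\alpha = \sqrt{\beta}/2$ and $K = 8L/\beta$.
\end{proof}

\section{From compactness on the unit ball to $L^2$-compactness}\label{Sect=Compact}

We return to $(\cM, \varphi)$ and keep the projections $Q_n$ on $\cH$. Consider the following contractive version of Definition \ref{Dfn=HP}.

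\vspace{0.2cm}

\noindent (H) \quad There is a deformation consisting of maps in $\CP$ with compact GNS-implementations.

\vspace{0.2cm}

\begin{prop}\label{Prop=Compact}
Suppose that for every finite set $F \subseteq (\cM)_1$ and every $\delta > 0$ there is $\Phi \in \CP$ such that $\iota \circ \Phi : \cM \to \cH$ is compact and $\Vert \Phi(y) - y \Vert_2 \leq \delta$ for $y \in F$. Then {\rm (H)} holds.
\end{prop}
\begin{proof}
Let $F, \delta, \Phi$ be as in the statement. By compactness $\Vert (1 - Q_n) \circ \iota \circ \Phi \Vert \to 0$. The Grothendieck inequality gives indices $n_j$ and functionals $\omega_j \in \cM_*^+$, $j \geq 1$, with $\Vert \omega_j \Vert \leq 4^{-j} \delta^4$ and
\[
\Vert (1 - Q_{n_j}) \iota(\Phi(x)) \Vert^2 \leq \omega_j(x^*x + xx^*), \qquad x \in \cM .
\]
Apply Lemma \ref{Lem=Truncation} to $\Phi$ and $\omega = \sum_j 2^j \omega_j$, which has norm at most $\delta^4$. The map $\Phi' = \Phi(a \cdot a)$ lies in $\CP$ and satisfies $\Vert \Phi'(y) - y \Vert_2 \leq 3\delta$ for $y \in F$. Since $\omega_j(a \cdot a) \leq 2^{-j} \varphi$ and $a^2 \leq 1$,
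\begin{equation}\label{Eqn=Tail}
\Vert (1 - Q_{n_j}) \iota(\Phi'(x)) \Vert^2 \leq 2^{-j} \left( \Vert x \Vert_\varphi^2 + \Vert x^* \Vert_\varphi^2 \right), \qquad x \in \cM .
\end{equation}

Choose $r$ with $\Vert \sigma^{(r)}(y) - y \Vert_2 \leq \delta$ for $y \in F$, and put $A = T_{\Phi'} \Delta^{1/4} G_r$. This is a bounded operator with $A x \Omega = \iota(\Phi'(\sigma^{(r)}(x)))$. We have $\Vert \sigma^{(r)}(x)^* \Vert_\varphi = \Vert \Delta^{1/2} G_r x \Omega \Vert$, so \eqref{Eqn=Tail} gives
\[
\Vert (1 - Q_{n_j}) A \Vert^2 \leq 2^{-j} \left( 1 + \Vert \Delta^{1/2} G_r \Vert^2 \right).
\]
Thus $A$ is compact. The map $\Psi = \sigma^{(r)} \circ \Phi' \circ \sigma^{(r)}$ lies in $\CP$, and by \eqref{Eqn=Smoothing} its GNS-implementation is the compact operator $(\Delta^{-1/4} G_r) A$. By Lemma \ref{Lem=Implementation}, $\Vert \Psi(y) - y \Vert_2 \leq 5 \delta$ for $y \in F$. Let $\delta \to 0$ and let $F$ increase to a $\Vert \cdot \Vert_2$-dense subset of $(\cM)_1$. By Lemma \ref{Lem=Deformation} the resulting maps form a deformation.
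\end{proof}

\section{Rigid sequences for arbitrary von Neumann algebras}\label{Sect=Main}

\subsection{Rigidity in the mean}

We first construct the obstruction inside $\cM$.

\begin{prop}\label{Prop=Measures}
Suppose that {\rm (H)} fails. Then there are $\gamma, C > 0$ and finitely supported probability measures $\nu_n$ on the self-adjoint part of $(\cM)_1$ with the following properties.
\begin{enumerate}
\item\label{Item=Size} $\Vert x \Vert_\varphi \geq \gamma$ and $\Vert \Delta^{-1/4} x \Omega \Vert \leq C$ for all $n$ and $x \in \supp \nu_n$.
\item\label{Item=Null} Every sequence with $x_n \in \supp \nu_n$ tends to $0$ $\sigma$-weakly.
\item\label{Item=Rigid} For every deformation $(\Phi_k)$ of $\cM$,
\[
\lim_{k \to \infty} \ \sup_n \int \Vert \Phi_k(x) - x \Vert_\varphi^2 \, d\nu_n(x) = 0 .
\]
\end{enumerate}
\end{prop}
\begin{proof}
Let $\cS = \{ T_\Phi \mid \Phi \in \CP \}$ and let $\cK$ be the image under $\iota$ of the self-adjoint contractions. By Lemma \ref{Lem=Implementation} we are in the setting of Section \ref{Sect=Dichotomy}. If $T_\Phi \cK$ is compact, then $\iota \circ \Phi$ is a compact map. So by Proposition \ref{Prop=Compact} there is a finite set $F \subseteq (\cM)_1$ such that alternative (a) of Theorem \ref{Thm=Dichotomy} fails for $\iota(F)$. Alternative (b) gives measures $\mu_n$ on the self-adjoint contractions which satisfy \eqref{Item=Null}, are carried by elements with $\Vert x \Vert_2 \geq \alpha$, and for which
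\begin{equation}\label{Eqn=Poincare}
\int \Vert \Phi(x) - x \Vert_2^2 \, d\mu_n(x) \leq K \sum_{y \in F} \Vert \Phi(y) - y \Vert_2 + \frac{1}{n}, \qquad \Phi \in \CP .
\end{equation}

Fix $r$ with $K \sum_{y \in F} \Vert \sigma^{(r)}(y) - y \Vert_2 \leq \alpha^2/16$, and discard the indices $n < 16/\alpha^2$. By \eqref{Eqn=Poincare} the set where $\Vert \sigma^{(r)}(x) - x \Vert_2 \leq \alpha/2$ has $\mu_n$-measure at least $1/2$. Condition $\mu_n$ on this set, and let $\nu_n$ be the image of the result under $\sigma^{(r)}$. Then \eqref{Item=Size} holds with $\gamma = \alpha/2$ and $C = \Vert \Delta^{-1/4} G_r \Vert$, by \eqref{Eqn=Mean} and \eqref{Eqn=Smoothing}. Property \eqref{Item=Null} holds since $\sigma^{(r)}$ is normal.

For $\Phi \in \CP$ convexity gives
\[
\Vert \Phi(\sigma^{(r)}(x)) - \sigma^{(r)}(x) \Vert_2^2 \leq \int_{\mathbb{R}} g_r(t) \Vert (\sigma_{-t} \circ \Phi \circ \sigma_t)(x) - x \Vert_2^2 \, dt .
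\]
Applying \eqref{Eqn=Poincare} to $\sigma_{-t} \circ \Phi \circ \sigma_t \in \CP$ we obtain
\[
\int \Vert \Phi(x) - x \Vert_2^2 \, d\nu_n(x) \leq 2K \sum_{y \in F} \int_{\mathbb{R}} g_r(t) \Vert \Phi(\sigma_t(y)) - \sigma_t(y) \Vert_2 \, dt + \frac{2}{n}.
\]
Let $(\Phi_k)$ be a deformation in $\CP$. The first term on the right does not depend on $n$ and tends to $0$ by dominated convergence. For each fixed $n$ the left hand side tends to $0$ as well. Therefore
\begin{equation}\label{Eqn=RigidTwo}
\lim_{k \to \infty} \ \sup_n \int \Vert \Phi_k(x) - x \Vert_2^2 \, d\nu_n(x) = 0 .
\end{equation}
For a general deformation apply Lemma \ref{Lem=Truncation} with $\omega = (\varphi \circ \Phi_k - \varphi)_+$. It gives $\Phi_k' \in \CP$ with $\Vert \Phi_k'(x) - \Phi_k(x) \Vert_2 \to 0$ uniformly on $(\cM)_1$. Then $(\Phi_k')$ is a deformation by Lemma \ref{Lem=Deformation}, so \eqref{Eqn=RigidTwo} holds for $(\Phi_k)$ too. Lemma \ref{Lem=TwoNorms} now yields \eqref{Item=Rigid}.
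\end{proof}

\subsection{Criteria for the Haagerup property}

Neither Definition \ref{Dfn=HP} nor the compact approximation property asks for contractive maps. We deal with this first.

\begin{lem}\label{Lem=Normalize}
If $\cM$ has the Haagerup property or the compact approximation property, then there is a deformation $(\Phi_k)$ such that each $\Phi_k$ takes bounded $\sigma$-weakly null sequences to strongly null sequences.
\end{lem}
\begin{proof}
In both cases there is a net of normal cp maps $\Psi_i$ such that $x \mapsto \Psi_i(x)\Omega$ is compact and $\Psi_i(x)\Omega \to x\Omega$ weakly for each $x$. In particular $\varphi \circ \Psi_i \to \varphi$ weakly in $\cM_*$. Let $D \ni 1$ be a countable strongly dense subset of $(\cM)_1$. By the Hahn--Banach theorem we can pass to a sequence of convex combinations $\Psi_k$ with $\Vert \varphi \circ \Psi_k - \varphi \Vert \to 0$ and $\Vert \Psi_k(y) - y \Vert_\varphi \to 0$ for $y \in D$.

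Write $\Psi_k = V_k^* \pi_k(\cdot) V_k$ and put $h_k = \Psi_k(1)$, $b_k = \max(h_k, 1)^{-1/2}$ and $\Phi_k = b_k \Psi_k(\cdot) b_k$. Then $V_k b_k$ is a contraction, and hence so is $\Phi_k$. By functional calculus, both $\Vert (1 - b_k) \Omega \Vert$ and $\Vert V_k(1 - b_k) \Omega \Vert$ are at most $\Vert h_k - 1 \Vert_\varphi$, which tends to $0$. It follows that $b_k \to 1$ strongly, that $\Vert \varphi \circ \Phi_k - \varphi \Vert \to 0$, and that $\Vert \Phi_k(y) - b_k \Psi_k(y) \Vert_\varphi \to 0$ for all $y$. So $\Vert \Phi_k(y) - y \Vert_\varphi \to 0$ for $y \in D$. This extends to all of $\cM$, since $\limsup_k \Vert \Phi_k(z) \Vert_\varphi \leq \Vert z \Vert_\varphi$ by the Kadison--Schwarz inequality. Thus $(\Phi_k)$ is a deformation.

If $(x_n)$ is bounded and $\sigma$-weakly null, then $\Psi_k(x_n) \Omega \to 0$ in norm, by normality and compactness. As $\Omega$ is separating, $\Psi_k(x_n) \to 0$ strongly, and so $\Phi_k(x_n) \to 0$ strongly.
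\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm=Criteria}]
We show that all three conditions are equivalent to (H). Clearly (H) implies \eqref{Item=HP}. It implies \eqref{Item=CAP} because $\Phi(x) y' \Omega = y' \Phi(x) \Omega$ for $y' \in \cM'$ and $\cM' \Omega$ is dense. By Lemma \ref{Lem=Normalize}, each of \eqref{Item=HP} and \eqref{Item=CAP} implies \eqref{Item=Gap} with $\theta = \epsilon_k = 0$.

Suppose that \eqref{Item=Gap} holds and (H) fails, and take the measures of Proposition \ref{Prop=Measures}. For fixed $k$, let $x_n \in \supp \nu_n$ minimize $\Vert \Phi_k(x) - x \Vert_\varphi$. This sequence is $\sigma$-weakly null, so
\[
\liminf_{n} \Vert \Phi_k(x_n) - x_n \Vert_\varphi \geq \liminf_n \left( \Vert x_n \Vert_\varphi - \Vert \Phi_k(x_n) \Vert_\varphi \right) \geq (1 - \theta) \gamma - \epsilon_k .
\]
For large $k$ this contradicts Proposition \ref{Prop=Measures} \eqref{Item=Rigid}.
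\end{proof}

\subsection{Tensoring with a property (T) factor}

Let $\tau$ be the trace of $\cP$, and put $\cN = \cM \wot \cP$ and $\psi = \varphi \otimes \tau$. We apply the notation of Section \ref{Sect=Prelim} to $(\cN, \psi)$, writing $\Omega_\psi$, $\Delta_\psi$ and $J_\psi$.

\begin{lem}\label{Lem=Splitting}
For every deformation $(\Psi_k)$ of $\cN$ there is a deformation $(\Phi_k)$ of $\cM$ such that $\Vert \Psi_k(X) - (\Phi_k \otimes \id)(X) \Vert_2 \to 0$ uniformly for $X \in (\cN)_1$.
\end{lem}
\begin{proof}
Let $(\pi_k, V_k)$ be the minimal Stinespring dilation of $\Psi_k$ and let $\rho_k$ be the associated representation of $\cN'$. The dilation space is a $\cP$-bimodule, with $y \zeta = \pi_k(y) \zeta$ and $\zeta y = \rho_k(J_\psi y^* J_\psi) \zeta$. Put $\xi_k = V_k \Omega_\psi$. Since $\cP$ lies in the centralizer of $\psi$, we have $\xi_k y = V_k y \Omega_\psi$ for $y \in \cP$. So $\Vert y \xi_k - \xi_k y \Vert = d_{\Psi_k}(y) \to 0$ by \eqref{Eqn=Defect}. Let $\xi_k'$ be the projection of $\xi_k$ onto the central vectors. By property (T), $\delta_k := \Vert \xi_k - \xi_k' \Vert \to 0$.

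The vector $\xi_k'$ is the element of least norm in the closed convex hull of the vectors $u \xi_k u^* = \pi_k(u) V_k u^* \Omega_\psi$, where $u$ runs over the unitaries of $\cP$. Hence $\xi_k' = W_k \Omega_\psi$ for some $W_k$ in the weakly closed convex hull of the contractions $\pi_k(u) V_k u^*$. All operators $W$ in this hull satisfy $\rho_k(y') W = W y'$ for $y' \in \cN'$, so they are determined by $W \Omega_\psi$. As $\xi_k'$ is central, $\pi_k(u) W_k u^* = W_k$ for all $u$. Thus $\Psi_k' = W_k^* \pi_k(\cdot) W_k$ is a normal cp contraction from $\cN$ to $\cN$ which is $\cP$-bimodular. It preserves $\cP' \cap \cN = \cM$, so $\Psi_k' = \Phi_k \otimes \id$ for a normal cp contraction $\Phi_k$ on $\cM$.

For $X \in (\cN)_1$ we have
\[
\Psi_k(X) - \Psi_k'(X) = V_k^* \pi_k(X) (V_k - W_k) + (V_k - W_k)^* \pi_k(X) W_k .
\]
Both summands lie in $\cN$ and have norm at most $2$. The first one, and the adjoint of the second, have $\Vert \cdot \Vert_\psi$-norm at most $\delta_k$. By \eqref{Eqn=Mean}, $\Vert \Psi_k(X) - \Psi_k'(X) \Vert_2 \leq 2 \sqrt{2 \delta_k}$. Also $\Vert \psi \circ \Psi_k - \psi \circ \Psi_k' \Vert \leq 2 \delta_k$, so $(\Phi_k)$ is a deformation by Lemma \ref{Lem=Deformation}.
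\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm=Main}]
Suppose that $\cM$ has the Haagerup property. We have seen that then (H) holds; let $\Phi_k$ be the corresponding maps and $S_k$ their GNS-implementations. Let $(X_n)$ be a rigid sequence with $(\omega \otimes \id)(X_n) \to 0$ strongly for all $\omega \in \cM_*$. Then $(R \otimes 1) X_n \Omega_\psi \to 0$ for every $R \in \cB(\cH)$ of rank one, and hence for $R = S_k$. So $\Vert (\Phi_k \otimes \id)(X_n) \Vert_\psi \to 0$ as $n \to \infty$, for each $k$. The maps $\Phi_k \otimes \id$ form a deformation of $\cN$, and rigidity gives $\Vert X_n \Vert_\psi \to 0$. Thus (2) implies (1).

Suppose now that $\cM$ does not have the Haagerup property. Then (H) fails and Proposition \ref{Prop=Measures} applies. For each $n$ choose projections $e_{n,x} \in \cP$, $x \in \supp \nu_n$, with sum $1$ and $\tau(e_{n,x}) = \nu_n(\{x\})$. Put
\begin{equation}\label{Eqn=Xn}
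X_n = \sum_{x \in \supp \nu_n} x \otimes e_{n,x} .
\end{equation}
These are self-adjoint contractions with $\Vert X_n \Vert_\psi \geq \gamma$ and $\Vert \Delta_\psi^{-1/4} X_n \Omega_\psi \Vert \leq C$. For $\omega \in \cM_*$,
\[
\Vert (\omega \otimes \id)(X_n) \Vert = \max_{x \in \supp \nu_n} \vert \omega(x) \vert \to 0 .
\]
Let $(\Psi_k)$ be a deformation of $\cN$ and let $(\Phi_k)$ be given by Lemma \ref{Lem=Splitting}. Then
\[
\Vert (\Phi_k \otimes \id)(X_n) - X_n \Vert_2^2 = \int \Vert \Phi_k(x) - x \Vert_2^2 \, d\nu_n(x),
\]
which tends to $0$ uniformly in $n$ by \eqref{Eqn=RigidTwo}. So $\sup_n \Vert \Psi_k(X_n) - X_n \Vert_2 \to 0$. By Lemma \ref{Lem=TwoNorms} the same is true for $\Vert \cdot \Vert_\psi$, and $(X_n)$ is rigid.
\end{proof}

\section{Rigid unitaries in II$_1$ factors}\label{Sect=Finite}

In this section $\cM$ is a II$_1$ factor and $\varphi$ is its trace. We write $\tau$ also for the trace of $\cN = \cM \wot \cP$ and regard $\cN$ as a subspace of $\cH \otimes L^2(\cP)$. We call a bounded sequence $(y_n)$ in $\cN$ \emph{$\cP$-null} if $\Vert E_\cP(a y_n b) \Vert_2 \to 0$ for all $a, b \in \cN$. By Kaplansky's theorem it is enough to take $a, b \in \cM$. Consequently a bounded sequence is $\cP$-null if and only if $\Vert (\omega \otimes \id)(y_n) \Vert_2 \to 0$ for all $\omega \in \cM_*$, if and only if $\Vert (Q_k \otimes 1) y_n \Vert_2 \to 0$ for each $k$.

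Such sequences tend to $0$ $\sigma$-weakly. They remain $\cP$-null when we take adjoints, multiply by fixed elements of $\cN$, or multiply by bounded sequences in $\cP$.

\begin{lem}\label{Lem=RigidAlgebra}
Finite subsets of $\cN$ and the set $(\cP)_1$ are rigid. Finite unions, linear combinations, products and adjoints of rigid sets are rigid. So is the image of a rigid set of self-adjoint elements under a continuous function. A subset of $(\cN)_1$ is rigid if for each $\epsilon > 0$ it lies within $\Vert \cdot \Vert_2$-distance $\epsilon$ of a rigid subset of $(\cN)_1$.
\end{lem}
\begin{proof}
The claim for $(\cP)_1$ follows from Lemma \ref{Lem=Splitting}. The last claim follows from $\Vert \Psi(z) \Vert_2^2 \leq \Vert z \Vert_2^2 + \Vert z \Vert^2 \Vert \tau \circ \Psi - \tau \Vert$. For products, let $\Psi = V^* \pi(\cdot) V$ be a normal cp contraction and $x \in (\cN)_1$. From \eqref{Eqn=Defect}, and by applying $V^*$ to the vector defining $d_\Psi(x)$, we get
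\[
d_\Psi(x)^2 \leq \Vert \tau \circ \Psi - \tau \Vert + 2 \Vert \Psi(x) - x \Vert_2, \qquad \Vert \Psi(x) - x \Vert_2 \leq d_\Psi(x) + \Vert 1 - \Psi(1) \Vert_2 .
\]
So a bounded set is rigid if and only if $d_{\Psi_k} \to 0$ uniformly on it for every deformation. As $\tau$ is a trace, $d_\Psi(x) = \Vert x \xi - \xi x \Vert$ for the vector $\xi = V\Omega_\psi$ in the Stinespring bimodule. Hence $d_\Psi(xy) \leq \Vert x \Vert d_\Psi(y) + \Vert y \Vert d_\Psi(x)$, which settles products. Continuous functions are handled by polynomial approximation, and the rest is clear.
\end{proof}

The next lemma provides rigid elements which survive any given compression.

\begin{lem}\label{Lem=Nondegenerate}
Suppose that $\cM$ does not have the Haagerup property. There are $\eta > 0$ and a rigid set $Y$ of self-adjoint contractions in $\cN$ such that for every $g \in \cN^+$ there is a $\cP$-null sequence $(y_m)$ in $Y$ with $\Vert g y_m g \Vert_2 \geq 2 \eta \, \tau(g^2)$ for all $m$.
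\end{lem}
\begin{proof}
Take $(X_n)$ from \eqref{Eqn=Xn}. After passing to a subsequence, $X_n^2 \to h$ $\sigma$-weakly, with $\tau(h) \geq \gamma^2$. By Dixmier's theorem there are unitaries $v_1, \ldots, v_l \in \cN$ with $\frac{1}{l} \sum_i v_i h v_i^* \geq \gamma^2/2$. Let $Y$ consist of the real and imaginary parts of all elements $v_i X_n w X_m v_i^*$ with $w$ a unitary in $\cP$. It is rigid by Lemma \ref{Lem=RigidAlgebra}.

It suffices to treat $g \neq 0$. Choose $v = v_i$ such that $p = v^* g^2 v$ satisfies $\tau(ph) \geq \gamma^2 \tau(g^2)/2$. Put $b_n = E_\cM(X_n p X_n)$ and pass to a subsequence along which $b_n \to b$ $\sigma$-weakly. Then $\tau(b) = \tau(ph)$, so
\[
\lim_n \lim_m \tau(b_n b_m) = \tau(b^2) \geq \tau(b)^2 > \kappa^2, \qquad \kappa := \gamma^2 \tau(g^2)/4 .
\]
Fix $n$ such that $\tau(b_n b_m) > \kappa^2$ for all large $m$. For a unitary $w \in \cP$,
\[
\Vert g v X_n w X_m v^* g \Vert_2^2 = \tau\left( w^* (X_n p X_n) w \, (X_m p X_m) \right).
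\]
Since $\cP' \cap \cN = \cM$, the element $b_n$ lies in the $\Vert \cdot \Vert_2$-closed convex hull of the elements $w^*(X_n p X_n) w$. So for each large $m$ there is $w_m$ for which the last expression exceeds $\kappa^2$. The sequence $(v X_n w_m X_m v^*)_m$ is $\cP$-null. For each $m$, its real or its imaginary part $y_m$ satisfies $\Vert g y_m g \Vert_2 \geq \kappa/2$. Thus $\eta = \gamma^2/16$ works.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm=Unitaries}]
A rigid $\cP$-null sequence of unitaries excludes the Haagerup property by Theorem \ref{Thm=Main}. For the converse take $\eta$ and $Y$ from Lemma \ref{Lem=Nondegenerate}. We move from $0$ to a unitary by almost orthogonal steps, as a bounded martingale would.

Fix $k \geq 1$. Put $z_0 = 0$ and define recursively
\[
z_{j+1} = z_j + w_j, \qquad w_j = \tfrac{1}{2} (1 - z_j^2)^{1/2} \, y_j \, (1 - z_j^2)^{1/2}, \qquad y_j \in Y .
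\]
Each $z_j$ is a self-adjoint contraction, because $\vert t \pm \frac{1}{2}(1 - t^2) \vert \leq 1$ for $\vert t \vert \leq 1$. Write $s_j = 1 - \Vert z_j \Vert_2^2$. By Lemma \ref{Lem=Nondegenerate} we may choose $y_j$ such that
\[
\Vert w_j \Vert_2 \geq \eta s_j, \qquad \vert \tau(w_j z_i) \vert \leq 2^{-j} \ \ (i \leq j), \qquad \Vert (Q_k \otimes 1) w_j \Vert_2 \leq 2^{-j}/k .
\]
Then $s_{j+1} \leq s_j - \eta^2 s_j^2 + 2^{1-j}$. Hence $\sum_j s_j^2 \leq 5/\eta^2$, and $s_l \leq s_j + 2^{2-j}$ for $l \geq j$. For any $n \geq 1$ there is $j \in [n, 2n]$ with $s_j^2 \leq 5/(\eta^2 n)$, so
\[
s_l \leq \eta^{-1} \sqrt{5/n} + 2^{2-n}, \qquad l \geq 2n .
\]
Furthermore, for $l \geq j$,
\[
\Vert z_l - z_j \Vert_2^2 = \Vert z_l \Vert_2^2 - \Vert z_j \Vert_2^2 - 2 \tau((z_l - z_j) z_j) \leq s_j + 2^{2-j} .
\]
So $(z_j)$ converges in $\Vert \cdot \Vert_2$, at a rate independent of $k$, to a self-adjoint contraction $u_k$ with $\Vert u_k \Vert_2 = 1$. Such an element is unitary. We have $\Vert (Q_k \otimes 1) u_k \Vert_2 \leq 2/k$, so $(u_k)$ is $\cP$-null.

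By Lemma \ref{Lem=RigidAlgebra} and induction on $j$, the set of the elements $z_j$ obtained for a fixed $j$ and all $k$ is rigid. Since the convergence is uniform in $k$, the last part of that lemma shows that $(u_k)$ is rigid.
\end{proof}

\section{Two further consequences}\label{Sect=Further}

\subsection{The Haagerup property is Borel}

Definition \ref{Dfn=HP} describes only an analytic set, since compactness of a map is not a closed condition. Theorem \ref{Thm=Criteria} replaces it by closed conditions.

\begin{proof}[Proof of Theorem \ref{Thm=Borel}]
Fix a faithful normal state $\varphi$ on $\cB(\ell^2)$. By \cite{Eff} there are Borel maps $\cM \mapsto a_j(\cM)$ whose values form a weakly dense sequence in $(\cM)_1$. Adding rational convex combinations, we may assume it is strongly dense. Say that $\cM$ satisfies $B_{k,n}$ if there is a map $\Phi \in \CP$ on $\cM$ with
\begin{equation}\label{Eqn=Borel}
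\Vert \Phi(a_j) - a_j \Vert_\varphi \leq \frac{1}{k} \ \ (j \leq k), \qquad \min_{i \leq n} \Vert \Phi(a_j) - a_i \Vert_\varphi \leq \frac{1}{k} \ \ (j \geq 1).
\end{equation}
We claim that $\cM$ has the Haagerup property if and only if for each $k$ it satisfies $B_{k,n}$ for some $n$. Necessity follows from (H). Conversely, the maps $\Phi_k$ provided by \eqref{Eqn=Borel} form a deformation, and $\Phi_k((\cM)_1) \Omega$ is covered by finitely many closed balls of radius $1/k$. A weakly null sequence in such a union has norm at most $1/k + o(1)$. So Theorem \ref{Thm=Criteria} \eqref{Item=Gap} holds with $\theta = 0$ and $\epsilon_k = 1/k$.

It remains to show that $B_{k,n}$ is Borel. Let $\mathcal{A}$ be the free unital $*$-algebra over $\mathbb{Q}[i]$ on generators $t_1, t_2, \ldots$. For $p \in \mathcal{A}$ let $p_\cM$ be its value at $t_j = a_j(\cM)$, and let $C_p$ be a bound for all the norms $\Vert p_\cM \Vert$. Let $Z$ be the product over $p$ of the balls of radius $C_p$ in $\cB(\ell^2)$, a compact metrizable space for the weak operator topology. Consider the pairs $(\cM, (b_p)_p)$ with $(b_p) \in Z$ such that $p \mapsto b_p$ is linear and
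\[
b_p \in \cM, \qquad \Vert b_p \Vert \leq \Vert p_\cM \Vert, \qquad [b_{p_i^* p_j}]_{i,j} \geq 0, \qquad \varphi(b_{p^*p}) \leq \varphi(p_\cM^* p_\cM)
\]
for all $p$ and all finite tuples $(p_i)$. These conditions say that $p_\cM \mapsto b_p$ defines a cp contraction from the C$^*$-algebra generated by $1$ and the $a_j$ into $\cM$ which does not increase $\varphi$. Such a map is contractive for $\Vert \cdot \Vert_\varphi$, so by Kaplansky's theorem it extends to an element of $\CP$. Conversely, every element of $\CP$ gives such a pair.

Add the conditions \eqref{Eqn=Borel}, with $b_{t_j}$ in place of $\Phi(a_j)$. We obtain a Borel set of pairs. Its sections over each $\cM$ are closed in $Z$, since $\Vert \cdot \Vert_\varphi$ is weakly lower semicontinuous. The projection of a Borel set with compact sections is Borel \cite[Theorem 28.8]{Kec}, and here the projection is the set of algebras satisfying $B_{k,n}$.
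\end{proof}

\subsection{Discrete quantum groups}

Let $\mathbb{G}$ be a compact quantum group with countably many irreducible representations $u^s$, acting on spaces $\cH_s$. A state $\mu$ on $C^u(\mathbb{G})$ has the Fourier transform $\hat{\mu} = ((\id \otimes \mu)(u^s))_s$ in $\ell^\infty(\widehat{\mathbb{G}}) = \prod_s \cB(\cH_s)$. The discrete quantum group $\widehat{\mathbb{G}}$ has the Haagerup property if there are states $\mu_k$ with $\hat{\mu}_k \in c_0(\widehat{\mathbb{G}})$ and $\hat{\mu}_k \to 1$ in each block \cite{DFSW}. The following corollary needs no Kac type assumption. For discrete groups it recovers the criterion of \cite{Tes}.

\begin{cor}
$\widehat{\mathbb{G}}$ fails the Haagerup property if and only if there are normal states $\omega_n$ on $\ell^\infty(\widehat{\mathbb{G}})$, tending to $0$ pointwise on $c_0(\widehat{\mathbb{G}})$, such that
\[
\lim_{k \to \infty} \ \sup_n \omega_n\left( \vert 1 - \hat{\mu}_k \vert^2 \right) = 0
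\]
whenever $\mu_k$ are states with $\hat{\mu}_k \to 1$ in each block.
\end{cor}
\begin{proof}
If $\hat{\mu}_k \in c_0(\widehat{\mathbb{G}})$, then $\omega_n(\vert 1 - \hat{\mu}_k \vert^2) \to 1$ as $n \to \infty$. So such states $\omega_n$ exclude the Haagerup property.

For the converse let $\cS$ be the set of all Fourier transforms of states, acting on $\bigoplus_s \cH_s$, and let $\cK$ be the unit ball of this space. The Fourier transform is affine and continuous, and takes convolution to the product and the counit to $1$. So Theorem \ref{Thm=Dichotomy} applies. An element of $\cS$ is compact exactly when it lies in $c_0(\widehat{\mathbb{G}})$. If the Haagerup property fails, alternative (b) therefore holds for some finite set $F$. Let $\omega_n$ be the functional associated with the $n$-th measure, normalized to a state. Then $\omega_n \to 0$ on the compact operators, and
\[
\omega_n\left( \vert 1 - \hat{\mu} \vert^2 \right) \leq \alpha^{-2} \left( K c(\hat{\mu}) + 1/n \right)
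\]
for all states $\mu$. If $\hat{\mu}_k \to 1$ in each block, then $c(\hat{\mu}_k) \to 0$ and $\omega_n(\vert 1 - \hat{\mu}_k \vert^2) \to 0$ for each fixed $n$. Together with the displayed bound this gives uniform convergence in $n$.
\end{proof}

\end{document}
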